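\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Dfn}[1]{\emph{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\renewcommand{\labelenumi}{(\roman{enumi})}

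\begin{document}

\title{The growth of diagonal harmonics in any number of sets of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E10; Secondary 05A16, 13A50, 13B22, 13H15}
\keywords{diagonal harmonics, coinvariants, lattice path, Tamari lattice,
labelled tree, symmetric product, integral closure}

\begin{abstract}
We prove that the space of diagonal harmonics of the symmetric group $\Sn_n$ in
$d$ sets of variables has dimension between $n!$ and $C_d^{\,n}\,n!$, and that
its alternating component has dimension at most $C_d^{\,n}$, where $C_d$ depends
only on $d$. Growth of this order is predicted by the proposed descriptions of
these spaces in terms of Tamari intervals and tuples of lattice paths. To our
knowledge it had been established only for $d\le2$. The proof shows that every
harmonic is a linear combination of explicit polynomials indexed by labelled
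trees.

We also show that the exponential growth rates exist and are at least
$e^{d-4\sqrt d}$, and that the multiplicity at the origin of the $n$-th
symmetric product of $\CC^d$ grows exponentially in $n$, at a rate
$d^{(1+o(1))d}$. We give applications to higher diagonal harmonics, to
anticommuting variables, to other reflection groups, and to Weyl modules.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every polynomial in $x_1,\dots,x_n$ can be written as a combination of $n!$
fixed polynomials, with symmetric polynomials as coefficients. This fact belongs
to the classical theory of equations, and a proof can be found in Emil Artin's
lectures on Galois theory~\cite{Artin}. Claude Chevalley~\cite{Chevalley}
extended it to finite reflection groups, and showed that the quotient of the
polynomial ring by the invariants without constant term carries the regular
representation.

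The question changes completely when the symmetric group permutes two sets of
variables at the same time. Mark Haiman conjectured~\cite{Haiman1994}, and later
proved using the Hilbert scheme of points in the plane~\cite{Haiman2002}, that
the quotient then has dimension $(n+1)^{n-1}$, and that the dimension of its
alternating component is the $n$-th Catalan number. These are the numbers of
labelled and unlabelled Dyck paths. The attempt to explain this coincidence has
shaped much of the work on lattice path statistics in the last thirty years,
including the shuffle theorem of Erik Carlsson and Anton
Mellit~\cite{CarlssonMellit}.

For three sets of variables, Haiman~\cite{Haiman1994} noticed that the two
dimensions are equal, for small $n$, to
\begin{equation}\label{eq:Haiman}
2^n(n+1)^{n-2}\qquad\text{and}\qquad\frac{2}{n(n+1)}\binom{4n+1}{n-1}.
\end{equation}
Fr\'ed\'eric Chapoton~\cite{Chapoton} found that the second expression counts
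intervals in the Tamari lattice, which are certain pairs of Dyck paths. This led
Fran\c{c}ois Bergeron and Louis-Fran\c{c}ois Pr\'eville-Ratelle~\cite{BPR} to
the generalized Tamari lattices and to a family of conjectures
extending~\eqref{eq:Haiman}. The enumerative predictions were confirmed by
Mireille Bousquet-M\'elou, Guillaume Chapuy, \'Eric Fusy and
Pr\'eville-Ratelle~\cite{BCP,BFP}. Sergi Elizalde and Martin Rubey~\cite{ER},
whose study of tuples of paths between two boundaries was motivated in part by
diagonal harmonics, related their involution on paths to the covering relation
in these lattices. For $d$ sets of variables, Bergeron has suggested that one
should look for a description by suitable $(d-1)$-chains in the Tamari lattice,
an idea pursued by Nantel Bergeron, Cesar Ceballos and Vincent
Pilaud~\cite{Hopf}.

Much less is known about the algebraic side when $d\ge3$. For fixed $n$, the
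dependence on $d$ was described by F.~Bergeron~\cite{Bergeron}. In a fixed
degree, the dependence on $n$ was studied by Thomas Church, Jordan Ellenberg and
Benson Farb~\cite{CEF}, and recently by Eren Ercan~\cite{Ercan1}, who has also
given counterexamples to conjectures of Haiman in dimension greater than
two~\cite{Ercan2}. However, even the rough size of the whole space appears to
have remained unknown. Any model by a bounded number of Dyck paths, one of them
labelled, predicts that the total dimension exceeds $n!$ by at most an
exponential factor, and that the alternating component has at most exponential
dimension. The best upper bound on the total dimension that we are aware of is
obtained by grouping the sets of variables in pairs and applying Haiman's
theorem to each pair. It has order $(n!)^{\lceil d/2\rceil}$, up to an
exponential factor. Already for $d=3$, this is roughly the square of the
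predicted value.

In this paper we prove that the predicted order of growth is correct for every
$d$. Thus, the first set of variables contributes a factor of $n!$, and all the
others together contribute only an exponential factor. Our constants are far
from optimal, and we make no claim about the exact formulas~\eqref{eq:Haiman}.

The proof does not use Hilbert schemes. In Section~\ref{sec:trees} we attach
polynomials to labelled trees, and we count them. To show that these polynomials
span a space containing all harmonics, we study configurations of $n$ points
whose power sums are small with respect to a valuation. In
Section~\ref{sec:points} we show that such a configuration can be approximated,
at every scale, by a small fraction of its points. In Section~\ref{sec:grid} we
estimate a polynomial at the configuration in terms of its derivatives at the
approximating points. In Section~\ref{sec:upper} the Brian\c{c}on--Skoda theorem
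turns these estimates into membership in an ideal. Lower bounds are proved in
Section~\ref{sec:lower}, and Section~\ref{sec:applications} contains some
consequences.

\section{Statement of main results}\label{sec:statement}

Let $d,n\ge1$, and write $[n]=\{1,\dots,n\}$ and $\NN=\{0,1,2,\dots\}$. Let
$X_i=(x_{i1},\dots,x_{id})$ for $i\in[n]$, and let $P=\CC[X_1,\dots,X_n]$ be the
polynomial ring in these $dn$ variables. The symmetric group $\Sn_n$ acts on $P$
by permuting $X_1,\dots,X_n$. By a theorem of Hermann Weyl~\cite{Weyl}, the ring
of invariants $S=P^{\Sn_n}$ is generated by the \Dfn{power sums}
$$
p_\alpha=X_1^\alpha+\dots+X_n^\alpha,\qquad \alpha\in\NN^d\setminus\{0\},
$$
where $X_i^\alpha=x_{i1}^{\alpha_1}\cdots x_{id}^{\alpha_d}$. We write
$|\alpha|$ for the sum of the entries of $\alpha$. Let $I$ be the ideal of $P$
generated by the power sums. The space of \Dfn{diagonal coinvariants} is
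$$
\cR_{n,d}=P/I,
$$
and we denote its alternating component by $\cA_{n,d}$. A polynomial is a
\Dfn{diagonal harmonic} if it is orthogonal to $I$ with respect to the symmetric
bilinear form $\langle H,F\rangle=(H(\partial)F)(0)$. The diagonal harmonics
form an $\Sn_n$-module isomorphic to $\cR_{n,d}$.

For example, $\cR_{2,d}$ has basis $1,x_{11},\dots,x_{1d}$. For $n=4$ and
$d=1,2,3$, the dimension of $\cR_{n,d}$ is $24$, $125$, $400$, and that of
$\cA_{n,d}$ is $1$, $14$, $68$.

Throughout the paper we let
\begin{equation}\label{eq:Cd}
C_d=\min_{r\ge2}\ 4e^{d+1}(12dr)^{dr/(r-1)},
\end{equation}
where $r$ ranges over integers. Taking $r=2$ shows that $C_d\le(144d)^{2d}$.
Taking $r=2+\lfloor\log d\rfloor$ shows that $C_d=d^{(1+o(1))d}$ as
$d\to\infty$. For a partition $\lambda$ of $n$, denote by $f^\lambda$ the
dimension of the corresponding irreducible representation of $\Sn_n$. Our main
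result is the following.

\begin{theorem}\label{thm:main}
For all $d,n\ge1$, the multiplicity in $\cR_{n,d}$ of the irreducible
representation indexed by $\lambda$ lies between $f^\lambda$ and
$C_d^{\,n}f^\lambda$. In particular,
$$
n!\le\dim\cR_{n,d}\le C_d^{\,n}\,n!\qquad\text{and}\qquad
\dim\cA_{n,d}\le C_d^{\,n}.
$$
\end{theorem}

The constant cannot be made independent of $d$, as the next theorem shows.

\begin{theorem}\label{thm:limits}
For every $d\ge1$, the limits
$$
c_d=\lim_{n\to\infty}\left(\frac{\dim\cR_{n,d}}{n!}\right)^{1/n}
\qquad\text{and}\qquad
a_d=\lim_{n\to\infty}\left(\dim\cA_{n,d}\right)^{1/n}
$$
exist, and both lie between $e^{d-4\sqrt d}$ and $C_d$.
\end{theorem}

We have $c_1=a_1=1$, and Haiman's theorem gives $c_2=e$ and $a_2=4$.

Theorem~\ref{thm:main} will be deduced from a statement about the singularities
of symmetric products. Let $\fm$ be the maximal ideal of $S$ generated by the
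power sums, and let $\mu_{n,d}$ be the Hilbert--Samuel multiplicity of the local
ring $S_\fm$. In other words, $\mu_{n,d}$ is the multiplicity of the variety
$(\CC^d)^n/\Sn_n$ at the origin. For instance, $\mu_{n,1}=1$ and
$\mu_{2,d}=2^{d-1}$.

\begin{theorem}\label{thm:multiplicity}
We have $\mu_{n,d}\le C_d^{\,n}$ for all $d,n\ge1$, and
$\liminf_{n\to\infty}\mu_{n,d}^{1/n}\ge d\cdot d!$ for all $d\ge1$.
\end{theorem}

Note that both $C_d$ and $d\cdot d!$ are of the form $d^{(1+o(1))d}$.

The upper bounds come from an explicit family of polynomials. Let $T$ be a tree
on $\{0,1,\dots,n\}$ rooted at $0$, and let $T_i$ be the set consisting of $i$
and its descendants. A \Dfn{tree monomial} of shape $T$ is a polynomial of the
form
\begin{equation}\label{eq:treemonomial}
\prod_{i=1}^n\Big(\sum_{j\in T_i}X_j\Big)^{\gamma_i},\qquad
\gamma_1,\dots,\gamma_n\in\NN^d.
\end{equation}
The following is a simplified form of Theorem~\ref{thm:trees-refined}.

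\begin{theorem}\label{thm:trees}
There is an explicit set of at most $C_d^{\,n}\,n!$ tree monomials whose span
contains every diagonal harmonic.
\end{theorem}

\section{Polynomials indexed by labelled trees}\label{sec:trees}

In this section we describe the set in Theorem~\ref{thm:trees} and bound its
size. Fix an integer $r\ge2$ attaining the minimum in~\eqref{eq:Cd}. For
$s\ge1$, define the positive integers
\begin{equation}\label{eq:parameters}
b_s=dn\,(6d)^{s-1}\qquad\text{and}\qquad
M_s=2d\,r^s\,b_s=\tfrac13\,dn\,(6dr)^s.
\end{equation}

\subsection{Decorated trees}

The vertices of our trees are arranged in levels. Higher levels have fewer
vertices, and they are allowed to carry larger exponents.

\begin{definition}\label{def:level}
A \Dfn{level function} is a map $\ell:[n]\to\{1,2,\dots\}$ such that
$$
\#\{i\in[n]:\ell(i)>s\}\le n/r^s\qquad\text{for all }s\ge0.
$$
Given $\ell$, we write
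$$
Z_s=\{i\in[n]:\ell(i)=s\}\qquad\text{and}\qquad
Y_s=\{0\}\cup\{i\in[n]:\ell(i)>s\}.
$$
A \Dfn{decoration of level $s$} is a choice, for each $i\in Z_s$, of a
\Dfn{parent} $\pi(i)\in Y_s$ and an \Dfn{exponent} $\gamma_i\in\NN^d$, such that
$\sum_{i\in Z_s}|\gamma_i|<M_s$. A \Dfn{decorated tree}
$\tau=(\ell,\pi,\gamma)$ is a level function together with a decoration of each
level. We denote the set of decorated trees by $\cT_{n,d}$.
\end{definition}

Since the parent of a vertex is either $0$ or a vertex of higher level, the
edges $\{i,\pi(i)\}$ form a tree $T$ on $\{0,1,\dots,n\}$. Let $H_\tau$ be the
tree monomial~\eqref{eq:treemonomial} with this shape and with exponents
$\gamma_i$. For the tree in Figure~\ref{fig:tree}, we have
$$
H_\tau=X_1^{\gamma_1}\,X_2^{\gamma_2}\,(X_1+X_2+X_3)^{\gamma_3}\,
X_4^{\gamma_4}\,(X_1+X_2+X_3+X_5)^{\gamma_5}.
$$

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=0.8,vertex/.style={circle,draw,fill=white,inner sep=2pt}]
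\foreach \s in {1,2,3} {
  \draw[dotted] (-0.7,\s) -- (4.7,\s);
  \draw (-0.8,\s) node[left] {level $\s$};
}
\node[vertex] (v1) at (0,1) {$1$};
\node[vertex] (v2) at (2,1) {$2$};
\node[vertex] (v4) at (4,1) {$4$};
\node[vertex] (v3) at (1,2) {$3$};
\node[vertex] (v5) at (2,3) {$5$};
\node[vertex] (v0) at (3,4) {$0$};
\draw[thick] (v1)--(v3) (v2)--(v3) (v3)--(v5) (v5)--(v0) (v4)--(v0);
\end{tikzpicture}
\end{center}
\caption{A level function and a choice of parents, for $n=5$ and
$r=2$.}\label{fig:tree}
\end{figure}

We can now give the precise form of Theorem~\ref{thm:trees}. Its proof occupies
Sections~\ref{sec:points}--\ref{sec:upper}.

\begin{theorem}\label{thm:trees-refined}
Every diagonal harmonic is a linear combination of the polynomials $H_\tau$ with
$\tau\in\cT_{n,d}$. Furthermore, $n!\,\mu_{n,d}\le|\cT_{n,d}|$.
\end{theorem}

It will be useful to compute $\langle H_\tau,F\rangle$ one level at a time. Set
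$X_0=0$. A decoration of level $s$ defines an operator
$$
D_s:\CC[X_i:\ell(i)\ge s]\to\CC[X_i:\ell(i)>s],
$$
which first applies $\prod_{i\in Z_s}\partial_{X_i}^{\gamma_i}$, and then
substitutes $X_{\pi(i)}$ for $X_i$ for each $i\in Z_s$.

\begin{lemma}\label{lem:operators}
Let $\tau$ be a decorated tree, and let $h$ be the largest value of its level
function. Then $\langle H_\tau,F\rangle=D_h\cdots D_2D_1F$ for every $F\in P$.
\end{lemma}

\begin{proof}
Let $i\in Z_s$. The substitutions in $D_1,\dots,D_{s-1}$ identify with $X_i$
exactly those $X_j$ with $j\in T_i$. By the chain rule, applying
$\partial_{X_i}$ after these substitutions is the same as applying
$\sum_{j\in T_i}\partial_{X_j}$ before them. We can therefore perform all the
differentiations first, which gives $H_\tau(\partial)F$. The substitutions then
send every $X_i$ to $X_0=0$.
\end{proof}

\subsection{The number of decorated trees}

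\begin{lemma}\label{lem:count}
We have $|\cT_{n,d}|\le C_d^{\,n}\,n!$.
\end{lemma}

\begin{proof}
By Cayley's formula, there are at most $(n+1)^{n-1}$ choices for $\pi$. Since
$(n+1)^n/n!=\prod_{k=1}^n(1+1/k)^k$, this number is at most $e^n\,n!$. Every
level function satisfies
\begin{equation}\label{eq:levelsum}
\sum_{i=1}^n\ell(i)=\sum_{s\ge0}\#\{i\in[n]:\ell(i)>s\}\le\frac{nr}{r-1}\le2n,
\end{equation}
so there are at most $\binom{2n}{n}\le4^n$ choices for $\ell$.

Now fix $\ell$. The exponents of level $s$ form a vector in $\NN^{d|Z_s|}$ with
sum less than $M_s$. For any $t>0$, the number of such vectors is at most
$$
e^{tM_s}(1-e^{-t})^{-d|Z_s|}\le e^{tM_s}(1+1/t)^{d|Z_s|}.
$$
Take $t=3(12dr)^{-s}$, so that $tM_s=dn/2^s$ and $1+1/t\le(12dr)^s$. Multiplying
over all $s\ge1$ and using~\eqref{eq:levelsum}, we see that there are at most
$e^{dn}(12dr)^{dnr/(r-1)}$ choices for $\gamma$. The product of the three bounds
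is $C_d^{\,n}\,n!$.
\end{proof}

\section{Points with small power sums}\label{sec:points}

In this section and the next, $\cO$ is a discrete valuation ring containing
$\CC$, with fraction field $K$ and residue field $\kappa$, and $v$ is a positive
real multiple of its valuation. We think of an element as small when its
valuation is large. For a polynomial $f$ with coefficients in $K$, let $v(f)$ be
the least valuation of a coefficient. We write $\cO[x]$ for
$\cO[x_1,\dots,x_d]$.

\begin{definition}
A \Dfn{balanced configuration} is a sequence of distinct points
$\xi_0=0,\xi_1,\dots,\xi_n$ in $\cO^d$ such that
$v(\xi_1^\alpha+\dots+\xi_n^\alpha)\ge1$ for all $\alpha\in\NN^d\setminus\{0\}$.
\end{definition}

By linearity, a balanced configuration satisfies
\begin{equation}\label{eq:balanced}
v\Big(\sum_{i=1}^n f(\xi_i)\Big)\ge1\qquad
\text{for all }f\in\cO[x]\text{ with }f(0)=0.
\end{equation}
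Fix such a configuration. For $Y\subseteq\{0,\dots,n\}$, let $\fa_Y$ be the
ideal of polynomials in $\cO[x]$ that vanish at $\xi_y$ for all $y\in Y$.

\begin{definition}\label{def:net}
Let $u>0$. A nonempty set $Y\subseteq\{0,\dots,n\}$ is a \Dfn{$u$-net} if
\begin{enumerate}
\item $v(g(\xi_i))\ge u$ for all $g\in\fa_Y$ and all $0\le i\le n$, and
\item for each $y\in Y$ there is a polynomial $L_y\in K[x]$ with $v(L_y)\ge-u$,
such that $L_y(\xi_y)=1$ and $L_y(\xi_{y'})=0$ for all $y'\in Y\setminus\{y\}$.
\end{enumerate}
\end{definition}

Intuitively, the first condition says that every point is close to $Y$, and the
second says that the points of $Y$ are well separated. Closeness is measured by
polynomials, so a point may be close to $Y$ without being equally close to any
single element of $Y$. The goal of this section is to find nested nets with few
elements.

\begin{prop}\label{prop:nets}
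For every balanced configuration there is a level function such that $Y_s$ is an
$r^{-s}$-net for all $s\ge1$.
\end{prop}

\subsection{Products of subspaces}

We regard $\kappa^{n+1}$ as an algebra under coordinatewise multiplication, with
identity $\mathbf 1$. For subspaces $U$ and $V$, let $UV$ be the span of all
products of an element of $U$ and an element of $V$. A \Dfn{proper idempotent}
is a nonconstant vector of zeros and ones.

\begin{lemma}\label{lem:Kneser}
Let $U$ and $V$ be subspaces of $\kappa^{n+1}$ containing $\mathbf 1$. If $UV$
contains no proper idempotent, then $\dim UV\ge\dim U+\dim V-1$.
\end{lemma}

\begin{remark}
This is a known linear analogue of Kneser's addition theorem, see Diego
Mirandola and Gilles Z\'emor~\cite{MZ}, and also~\cite{BeckLecouvey,HLX}. We
include the short proof for completeness.
\end{remark}

\begin{proof}
We use induction on $\dim V$, the case $\dim V=1$ being trivial. Suppose that
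$\dim V\ge2$. If $UV\subseteq U$, then $U$ contains the subalgebra generated by
$V$. This subalgebra contains a proper idempotent, namely the indicator vector
of a level set of a nonconstant element of $V$, contrary to our assumption.

Thus $UV\not\subseteq U$. Since $\kappa$ is infinite and $\mathbf 1\in U$, the
space $U$ is spanned by its invertible elements, so there is an invertible
$a\in U$ with $aV\not\subseteq U$. Let
$$
U'=U+aV\qquad\text{and}\qquad V'=V\cap a^{-1}U.
$$
Both spaces contain $\mathbf 1$. Moreover, $U'V'\subseteq UV$,
$\dim U'+\dim V'=\dim U+\dim V$, and $\dim V'<\dim V$. The result follows by
applying the induction hypothesis to $U'$ and $V'$.
\end{proof}

\begin{cor}\label{cor:idempotent}
Let $V\subseteq\kappa^{n+1}$ be a subspace of dimension $k+1\ge2$ containing
$\mathbf 1$. Then $V^{\lceil n/k\rceil}$ contains a proper idempotent.
\end{cor}

\begin{proof}
Let $j=\lceil n/k\rceil$, and note that
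$V\subseteq V^2\subseteq\dots\subseteq V^j$. If $V^j$ contained no proper
idempotent, repeated use of Lemma~\ref{lem:Kneser} would give
$\dim V^j\ge jk+1\ge n+1$. But then $V^j=\kappa^{n+1}$, which does contain one.
\end{proof}

\subsection{A greedy ordering of the points}

We order the points so that each one is as far as possible from the previous
ones, in the manner of Leja sequences and of Manjul Bhargava's
$P$-orderings~\cite{Bhargava}.

Let $i_0=0$. For $1\le k\le n$, having chosen $i_0,\dots,i_{k-1}$, choose an
index $i_k$ and a polynomial $g_k\in\fa_{\{i_0,\dots,i_{k-1}\}}$ so that
$$
\rho_k=v\big(g_k(\xi_{i_k})\big)
$$
is as small as possible. The minimum is finite because the points are distinct,
and so $i_k$ is a new index. Since the ideals decrease with $k$, we have
$0\le\rho_1\le\dots\le\rho_n$. The polynomials $w_k=g_k/g_k(\xi_{i_k})$ satisfy
\begin{equation}\label{eq:Newton}
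v(w_k)\ge-\rho_k,\qquad w_k(\xi_i)\in\cO\text{ for all }i,\qquad
w_k(\xi_{i_k})=1,\qquad w_k(\xi_{i_j})=0\text{ for }j<k.
\end{equation}
The next lemma is the only place where we use that the configuration is
balanced.

\begin{lemma}\label{lem:rho}
For $1\le k\le n$, we have $\rho_k\ge1/\lceil n/k\rceil$.
\end{lemma}

\begin{proof}
Let $\bar w_l\in\kappa^{n+1}$ be the reduction of the vector
$(w_l(\xi_0),\dots,w_l(\xi_n))$. By~\eqref{eq:Newton}, the vectors
$\mathbf 1,\bar w_1,\dots,\bar w_k$ are linearly independent. Let $V$ be their
span, and let $j=\lceil n/k\rceil$. By Corollary~\ref{cor:idempotent}, $V^j$
contains a proper idempotent $\epsilon$. Replacing $\epsilon$ with
$\mathbf 1-\epsilon$ if necessary, we may assume that its $0$-th coordinate is
zero. The $0$-th coordinate of each $\bar w_l$ is also zero, so $\epsilon$ is a
linear combination of monomials in $\bar w_1,\dots,\bar w_k$ of degrees between
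$1$ and $j$.

The sum of the coordinates of $\epsilon$ is a positive integer, which is nonzero
in $\kappa$. Hence one of these monomials, say
$\bar w_1^{m_1}\cdots\bar w_k^{m_k}$, has nonzero coordinate sum. This means
that $\sum_{i=1}^n(w_1^{m_1}\cdots w_k^{m_k})(\xi_i)$ has valuation zero.
Applying~\eqref{eq:balanced} to $f=g_1^{m_1}\cdots g_k^{m_k}$, we obtain
\[
1\le v\Big(\sum_{i=1}^n f(\xi_i)\Big)=m_1\rho_1+\dots+m_k\rho_k\le j\rho_k.
\qedhere
\]
\end{proof}

\begin{remark}
The bound is attained whenever $k$ divides $n$. Take $d=1$, $\cO=\CC[[t]]$ with
$v(t)=1/n$, and let $\xi_1,\dots,\xi_n$ be the roots of $x^n-t^n$. This
configuration is balanced, and $\rho_k=k/n$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:nets}]
Let $\ell(i_k)$ be the least $s\ge1$ such that $\rho_k\ge r^{-s}$, which exists
by Lemma~\ref{lem:rho}. Fix $s\ge1$. Then $Y_s=\{i_0,\dots,i_k\}$, where $k$ is
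the number of indices $l$ with $\rho_l<r^{-s}$. If $k\ge1$, Lemma~\ref{lem:rho}
gives $\lceil n/k\rceil>r^s$. Since $r^s$ is an integer, it follows that
$k<n/r^s$. Thus $\ell$ is a level function.

Condition~(i) in Definition~\ref{def:net} is trivial if $k=n$, and otherwise it
holds because $\rho_{k+1}\ge r^{-s}$. By~\eqref{eq:Newton}, the matrix of values
of $1,w_1,\dots,w_k$ at $\xi_{i_0},\dots,\xi_{i_k}$ is unitriangular with
entries in $\cO$. Inverting it, we obtain polynomials $L_y$ with the values
required in condition~(ii) as $\cO$-linear combinations of $1,w_1,\dots,w_k$.
They satisfy $v(L_y)\ge-r^{-s}$, because $v(w_l)\ge-\rho_l>-r^{-s}$ for
$l\le k$.
\end{proof}

\section{Interpolation on a grid}\label{sec:grid}

Throughout this section, $Y$ is a $u$-net, $Z\subseteq[n]$ is a set with $z\ge1$
elements, and $M$ is a positive integer. We consider polynomials in the $dz$
variables $X_Z=(X_i)_{i\in Z}$. The \Dfn{grid} is the set of points
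$\xi_\pi=(\xi_{\pi(i)})_{i\in Z}$, where $\pi$ ranges over all maps $Z\to Y$. A
polynomial \Dfn{vanishes to order $M$} at a point if all its partial derivatives
of total order less than $M$ vanish there.

We will show that a polynomial whose derivatives are small on the grid is also
small at $\xi_Z=(\xi_i)_{i\in Z}$. It is important for our application that the
error terms involve only the sum of $M$ and $z$, and not their product.

\subsection{Polynomials vanishing on the grid}

We use the following theorem of Melvin Hochster and Craig
Huneke~\cite[Theorem~1.1]{HH}, first proved for smooth complex varieties by
Lawrence Ein, Robert Lazarsfeld and Karen Smith~\cite{ELS}. Here
$\fa^{(j)}$ denotes the $j$-th symbolic power of $\fa$.

\begin{theorem}[\cite{ELS,HH}]\label{thm:symbolic}
Let $\fa$ be a radical ideal in a regular Noetherian ring containing a field,
and suppose that all minimal primes of $\fa$ have height at most $d$. Then
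$\fa^{(dk)}\subseteq\fa^k$ for all $k\ge1$.
\end{theorem}

The next lemma plays the role of the Schwarz lemmas used in transcendence
theory, see for example~\cite{Waldschmidt}.

\begin{lemma}\label{lem:Schwarz}
If $G\in\cO[X_Z]$ vanishes to order $M$ at every point of the grid, then
$$
v\big(G(\xi_Z)\big)\ge u\,(M/d-z).
$$
\end{lemma}

\begin{proof}
The ideal $\fa=\fa_Y$ of the regular ring $\cO[x]$ is the intersection of the
primes generated by the coordinates of $x-\xi_y$, for $y\in Y$. Each of them has
height $d$, and $\fa^{(j)}$ consists of the polynomials in $\cO[x]$ that vanish
to order $j$ at every $\xi_y$. By Theorem~\ref{thm:symbolic} and condition~(i)
in Definition~\ref{def:net},
\begin{equation}\label{eq:onepoint}
v(f(\xi_i))\ge u\lfloor j/d\rfloor\qquad
\text{for all }f\in\fa^{(j)}\text{ and all }i.
\end{equation}

Taking derivatives of order $j$ at the points $\xi_y$ embeds
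$\fa^{(j)}/\fa^{(j+1)}$ in a free $\cO$-module of finite rank, so this quotient
is free. We can therefore choose $\cO$-submodules $E_j$ with
$\fa^{(j)}=E_j\oplus\fa^{(j+1)}$ for $0\le j<M$, where $\fa^{(0)}=\cO[x]$.
Letting $E_M=\fa^{(M)}$ and taking tensor products over $\cO$, we get
$$
\cO[X_Z]=\bigoplus_{\beta\in\{0,\dots,M\}^Z}E_\beta,\qquad\text{where}\quad
E_\beta=\bigotimes_{i\in Z}E_{\beta_i}.
$$

Let $\fb\subseteq K[X_Z]$ be the ideal of the grid. It is the sum of the ideals
$\fb_i$ generated by the copy of $\fa$ in the variables $X_i$. By the Chinese
remainder theorem, the assumption on $G$ says that
$$
G\in\fb^M=\sum_{|\beta|=M}\ \prod_{i\in Z}\fb_i^{\beta_i}
\subseteq\bigoplus_{|\beta|\ge M}K\otimes_\cO E_\beta.
$$
Thus the components of $G$ with $|\beta|<M$ are zero, and so
$G\in\bigoplus_{|\beta|\ge M}E_\beta$. By~\eqref{eq:onepoint}, the value at
$\xi_Z$ of an element of $E_\beta$ has valuation at least
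$u\sum_{i\in Z}\lfloor\beta_i/d\rfloor\ge u(|\beta|/d-z)$.
\end{proof}

\subsection{Polynomials that are small on the grid}

\begin{lemma}\label{lem:Theta}
There is a polynomial $\Theta\in\QQ[t_i:i\in Z]$ of degree at most $z+2M$ such
that $\Theta-1$ vanishes to order $M$ at $(1,\dots,1)$, and $\Theta$ vanishes to
order $M$ at all other points of $\{0,1\}^Z$.
\end{lemma}

\begin{proof}
Without the bound on the degree, such a polynomial exists by the Chinese
remainder theorem. Expand it in the basis consisting of the products
$\prod_{i\in Z}t_i^{\epsilon_i}(t_i^2-t_i)^{j_i}$, where $\epsilon_i\in\{0,1\}$
and $j_i\in\NN$. The terms with $\sum_i j_i\ge M$ vanish to order $M$ on
$\{0,1\}^Z$, so they can be deleted. The remaining terms have degree at most
$z+2M$.
\end{proof}

\begin{lemma}\label{lem:interpolation}
Let $0\le b\le u(M/d-z)$, and let $G\in\cO[X_Z]$. Suppose that the value of
every partial derivative of $G$ of order less than $M$, at every point of the
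grid, has valuation at least $b+u(z+2M)$. Then $v(G(\xi_Z))\ge b$.
\end{lemma}

\begin{proof}
For $\pi:Z\to Y$, let $G_\pi$ be the Taylor polynomial of $G$ at $\xi_\pi$,
truncated to total degree less than $M$. Since factorials are units in $\cO$, we
have $v(G_\pi)\ge b+u(z+2M)$. With $L_y$ as in Definition~\ref{def:net} and
$\Theta$ as in Lemma~\ref{lem:Theta}, let
$$
\Theta_\pi=\Theta\big((L_{\pi(i)}(X_i))_{i\in Z}\big),
$$
so that $v(\Theta_\pi)\ge-u(z+2M)$. At a grid point $\xi_{\pi'}$, the argument
of $\Theta$ lies in $\{0,1\}^Z$, and it equals $(1,\dots,1)$ if and only if
$\pi'=\pi$. Hence $\Theta_\pi-1$ vanishes to order $M$ at $\xi_\pi$, and
$\Theta_\pi$ vanishes to order $M$ at the other grid points.

Let $G'=\sum_\pi\Theta_\pi G_\pi$. Then $v(G')\ge b$, and in particular
$v(G'(\xi_Z))\ge b$. The polynomial $G-G'$ has coefficients in $\cO$ and
vanishes to order $M$ on the grid, so its value at $\xi_Z$ also has valuation at
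least $b$, by Lemma~\ref{lem:Schwarz}.
\end{proof}

\section{The upper bounds}\label{sec:upper}

\subsection{From trees to valuations}

We now apply Lemma~\ref{lem:interpolation} once for each level.

\begin{prop}\label{prop:descent}
Let $F\in P$ satisfy $\langle H_\tau,F\rangle=0$ for all $\tau\in\cT_{n,d}$.
Then $v(F(\xi_1,\dots,\xi_n))\ge dn$ for every balanced configuration.
\end{prop}

\begin{proof}
Let $\ell$ be the level function given by Proposition~\ref{prop:nets}, and let
$h$ be its largest value. We claim that for $1\le s\le h+1$, and for all
decorations of the levels $1,\dots,s-1$,
\begin{equation}\label{eq:descent}
v\big((D_{s-1}\cdots D_1F)(\xi)\big)\ge b_s,
\end{equation}
where each remaining variable $X_i$ is evaluated at $\xi_i$. The case $s=1$ is
the statement of the proposition.

We use downward induction on $s$. For $s=h+1$, we have $D_h\cdots D_1F=0$ by
Lemma~\ref{lem:operators}. Now let $s\le h$, and suppose that the claim holds
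for $s+1$. If $Z_s$ is empty, then $D_s$ is the identity,
and~\eqref{eq:descent} holds because $b_{s+1}\ge b_s$. Otherwise, let
$$
Y=Y_s,\qquad Z=Z_s,\qquad u=r^{-s},\qquad M=M_s,
$$
and let $G\in\cO[X_Z]$ be obtained from $D_{s-1}\cdots D_1F$ by substituting
$\xi_j$ for $X_j$ whenever $\ell(j)>s$.

A point of the grid, together with a partial derivative of order less than $M$,
is the same thing as a decoration of level $s$. The corresponding value of the
derivative of $G$ is $(D_sD_{s-1}\cdots D_1F)(\xi)$, which has valuation at
least $b_{s+1}$ by the induction hypothesis. Using~\eqref{eq:parameters} and
$uz\le n\le b_s$, we have
$$
u(M/d-z)=2b_s-uz\ge b_s\qquad\text{and}\qquad
b_s+u(z+2M)\le(2+4d)\,b_s\le b_{s+1}.
$$
Thus Lemma~\ref{lem:interpolation} applies with $b=b_s$, and it
gives~\eqref{eq:descent}.
\end{proof}

\subsection{From valuations to ideals}

Let $\fn$ be the maximal ideal of $P$ generated by the variables. The ring $P$
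is a finite $S$-module and $\fn$ is its only prime above $\fm$, so
$P\otimes_SS_\fm=P_\fn$. This is a regular local ring of dimension $dn$.

Let $q_1,\dots,q_{dn}$ be general $\CC$-linear combinations of a finite set of
power sums generating $\fm$. By~\cite[Theorems~14.13 and~14.14]{Matsumura}, they
form a system of parameters of $S_\fm$, and the ideal $Q$ that they generate is
a reduction of $\fm S_\fm$, so it has multiplicity $\mu_{n,d}$. Being a
reduction means that $Q\fm^k=\fm^{k+1}S_\fm$ for some $k$. The following
consequence is standard.

\begin{lemma}\label{lem:regular}
The $\Sn_n$-module $P_\fn/QP_\fn$ is isomorphic to the direct sum of $\mu_{n,d}$
copies of the regular representation, and $\cR_{n,d}$ is a quotient of it.
\end{lemma}

\begin{proof}
Let $N_\lambda$ be the isotypic component of $P_\fn$ indexed by $\lambda$. It is
a direct summand of $P_\fn$ as an $S_\fm$-module. The sequence
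$q_1,\dots,q_{dn}$ is regular on $P_\fn$, and hence on $N_\lambda$. Therefore
$\dim N_\lambda/QN_\lambda$ equals the multiplicity of $Q$ on $N_\lambda$, which
is $\mu_{n,d}$ times the rank of $N_\lambda$, see~\cite[Section~4.7]{BH}. By the
normal basis theorem, applied to the fraction fields of $S$ and $P$, this rank
is $(f^\lambda)^2$. This proves the first statement. The second holds because
$QP_\fn\subseteq IP_\fn$, and $P_\fn/IP_\fn=P/I$ since $I$ is $\fn$-primary.
\end{proof}

We use the theorem of Jo\"el Brian\c{c}on and Henri Skoda~\cite{BS}, as extended
to regular rings by Joseph Lipman and Avinash Sathaye~\cite{LS}. We state it
combined with the valuative criterion for integral
closure~\cite[Section~6.8]{HS}.

\begin{theorem}[\cite{BS,LS}]\label{thm:BS}
Let $A$ be a regular local ring of positive dimension, let $\fa$ be an ideal
generated by $k$ elements, and let $F\in A$. Suppose that $F\in\fa^k\cO$ for
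every discrete valuation ring $\cO$ of the fraction field of $A$ that dominates
$A$. Then $F\in\fa$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:trees-refined}]
Let $W$ be the space of all $F\in P$ such that $\langle H_\tau,F\rangle=0$ for
every $\tau\in\cT_{n,d}$. We first show that $W\subseteq QP_\fn$.

Let $F\in W$, and let $\cO$ be a discrete valuation ring of the fraction field
of $P$ dominating $P_\fn$. The power sums have positive valuation, so we can
scale $v$ so that $\min_\alpha v(p_\alpha)=1$. Since $Q$ is a reduction, we also
have $\min_iv(q_i)=1$. The points $\xi_0=0$ and $\xi_i=X_i\in\cO^d$, for
$i\in[n]$, form a balanced configuration. By Proposition~\ref{prop:descent},
$v(F)\ge dn$, that is, $F\in Q^{dn}\cO$. As $Q$ has $dn$ generators,
Theorem~\ref{thm:BS} gives $F\in QP_\fn$.

The map $P\to P_\fn/QP_\fn$ is surjective, because its target has finite length,
and we have just seen that its kernel contains $W$. By Lemma~\ref{lem:regular},
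$$
n!\,\mu_{n,d}=\dim P_\fn/QP_\fn\le\dim P/W\le|\cT_{n,d}|.
$$

Finally, $W\subseteq P\cap IP_\fn=I$. If $H$ is a diagonal harmonic, the
functional $\langle H,\cdot\rangle$ therefore vanishes on $W$, and so it is a
linear combination of the finitely many functionals
$\langle H_\tau,\cdot\rangle$. Since the bilinear form is nondegenerate, $H$ is
the same linear combination of the $H_\tau$.
\end{proof}

Together with Lemma~\ref{lem:count}, this proves Theorem~\ref{thm:trees} and the
upper bound in Theorem~\ref{thm:multiplicity}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:regular}, the multiplicity of $\lambda$ in $\cR_{n,d}$ is at
most $\mu_{n,d}f^\lambda\le C_d^{\,n}f^\lambda$. On the other hand, setting
$x_{ij}=0$ for $j\ge2$ maps $\cR_{n,d}$ onto $\cR_{n,1}$, which is the regular
representation.
\end{proof}

\section{The lower bounds}\label{sec:lower}

In this section we prove Theorem~\ref{thm:limits} and complete the proof of
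Theorem~\ref{thm:multiplicity}. All asymptotic statements refer to fixed $d$ and
$n\to\infty$.

\subsection{Existence of the growth rates}

We begin with a standard semicontinuity argument.

\begin{lemma}\label{lem:super}
For all $k,l\ge1$,
$$
\dim\cR_{k+l,d}\ge\binom{k+l}{k}\dim\cR_{k,d}\,\dim\cR_{l,d}
\qquad\text{and}\qquad
\dim\cA_{k+l,d}\ge\dim\cA_{k,d}\,\dim\cA_{l,d}.
$$
\end{lemma}

\begin{proof}
Let $n=k+l$, and fix a nonzero point $y\in\CC^d$. For each $k$-element set
$U\subseteq[n]$, let $I_U$ be the ideal of $P$ generated by the polynomials
$\sum_{i\in U}X_i^\alpha$ and $\sum_{i\notin U}(X_i-y)^\alpha$ with
$\alpha\ne0$. Then $P/I_U\cong\cR_{k,d}\otimes\cR_{l,d}$. These ideals are
supported at distinct points, and they all contain the maximal ideal $\fm'$ of
$S$ generated by the elements $p_\alpha-l\,y^\alpha$. Hence there is a
surjection of $\Sn_n$-modules
$$
P/\fm'P\to\bigoplus_UP/I_U\cong
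\operatorname{Ind}_{\Sn_k\times\Sn_l}^{\Sn_n}(\cR_{k,d}\otimes\cR_{l,d}).
$$
By the graded Nakayama lemma, $P$ is generated over $S$ by $\dim\cR_{n,d}$
elements, and its alternating component by $\dim\cA_{n,d}$ elements. These
numbers therefore bound the dimensions of $P/\fm'P$ and of its alternating
component. The two inequalities follow, the second one by Frobenius reciprocity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}}

By Lemma~\ref{lem:super} and Fekete's lemma, the limits $c_d$ and $a_d$ exist in
$[1,\infty]$. By Theorem~\ref{thm:main}, they are at most $C_d$. The lower bound
is trivial for $d\le16$, so assume that $d>16$. We compare Hilbert series at a
real argument, as in the Golod--Shafarevich inequality.

We treat the two limits together. In the case of $c_d$, let $h(q)$ and $g(q)$ be
the Hilbert series of $\cR_{n,d}$ and of $P$, both divided by $n!$. In the case
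of $a_d$, let them be the Hilbert series of $\cA_{n,d}$ and of the alternating
component of $P$. Denote the limit of $h(1)^{1/n}$ by $c$. Since $S$ is
generated by the power sums, for $0<q<1$ we have
\begin{equation}\label{eq:GS}
h(q)\le g(q)\le h(q)\prod_{\alpha\ne0}\frac1{1-q^{|\alpha|}}.
\end{equation}
In both cases, $n!\,g(q)$ is a sum of $q^{|\alpha_1|+\dots+|\alpha_n|}$ over
sequences of $n$ elements of $\NN^d$. The sum is over all sequences in the first
case, and over sequences with distinct entries in the second. Choosing the
entries one at a time, we see that
$$
\max\{(1-q)^{-d}-n,\,0\}^n\le n!\,g(q)\le(1-q)^{-dn}.
$$

Let $q=e^{-t}$ with $t=(2n)^{-1/d}$, and fix $0<\theta<1$. Since
$(1-q)^{-d}\ge2n$, the last inequalities give
$$
\log g(q)\ge n+o(n)\qquad\text{and}\qquad
\log g(q^{1/\theta})\le n\log(2e\theta^d)+o(n).
$$
The function $y^d\big((1-e^{-y})^{-d}-1\big)$ is bounded for $y>0$ and tends to
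$1$ as $y\to0$. By dominated convergence,
$$
\log\prod_{\alpha\ne0}\frac1{1-q^{|\alpha|}}
=\sum_{j\ge1}\frac{(1-e^{-jt})^{-d}-1}{j}=2\zeta(d+1)\,n+o(n).
$$
H\"older's inequality gives $h(q)\le h(1)^{1-\theta}h(q^{1/\theta})^\theta$.
Combining it with~\eqref{eq:GS} and the above estimates, we get
$$
1-2\zeta(d+1)\le(1-\theta)\log c+\theta\,(1+\log2+d\log\theta).
$$
Since $-\log\theta\ge1-\theta$ and $2\zeta(2)+\log2<4$, this implies that
$$
\log c\ge\theta d-\frac4{1-\theta}.
$$
Taking $\theta=1-2/\sqrt d$, we conclude that $\log c\ge d-4\sqrt d$. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:multiplicity}}

List the power sums in order of weakly increasing degree, and let $\delta_i$ be
the degree of the $i$-th one. After Gaussian elimination, we may assume that the
generator $q_i$ of $Q$ does not involve the first $i-1$ power sums, so that
$q_i\in\fn^{\delta_i}$. The colength of a system of parameters in a regular
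local ring is at least the product of the orders of its
elements~\cite[Theorem~14.9]{Matsumura}. Thus, by Lemma~\ref{lem:regular},
$$
n!\,\mu_{n,d}\ge\delta_1\delta_2\cdots\delta_{dn}.
$$
Since $i\le\binom{\delta_i+d}{d}\le(\delta_i+d)^d/d!$, we have
$\delta_i\ge(d!\,i)^{1/d}-d$. It follows that
$$
\log(n!\,\mu_{n,d})\ge\frac1d\sum_{i=1}^{dn}\log(d!\,i)-o(n)
=n\log(d\cdot d!)+n\log n-n-o(n).
$$
Subtracting $\log n!$ gives the result. \qed

\section{Corollaries and Applications}\label{sec:applications}

\subsection{Tuples of lattice paths}

Let $\cF_n^k$ be the set of $k$-tuples of non-crossing Dyck paths of semilength
$n$. By a theorem of Jakob Jonsson~\cite{Jonsson}, see
also~\cite{ER,SerranoStump}, these are equinumerous with the $k$-triangulations
of a convex $(n+2k)$-gon. The next corollary says that a bounded number of paths
leaves enough room to index a basis of the diagonal coinvariants, and that this
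number must grow at least linearly with $d$.

\begin{cor}
Fix $d$ and $k$. If $4^k>C_d$, then for all large $n$ we have
$$
\dim\cA_{n,d}\le|\cF_n^k|\qquad\text{and}\qquad
\dim\cR_{n,d}\le n!\,|\cF_n^k|.
$$
If $k\log4<d-4\sqrt d$, then both inequalities fail for all large $n$.
\end{cor}

\begin{proof}
From the product formula $|\cF_n^k|=\prod_{1\le i\le j<n}\frac{i+j+2k}{i+j}$,
see~\cite{SerranoStump}, we obtain
$$
\frac{|\cF_{n+1}^k|}{|\cF_n^k|}=\frac{(2n+2k)!\;n!}{(2n)!\,(n+2k)!},
$$
which tends to $4^k$. Now apply Theorem~\ref{thm:limits}.
\end{proof}

\subsection{Higher diagonal harmonics and the generalized Tamari lattices}

Let $J$ be the ideal of $P$ generated by the alternating polynomials. For
$m\ge1$, let $\cR_{n,d}^{(m)}$ be the module $J^{m-1}/IJ^{m-1}$, twisted by the
$(m-1)$-st power of the sign representation. For $d=3$, these are the spaces for
which the generalized Tamari lattices were introduced~\cite{BPR}.

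\begin{cor}\label{cor:higher}
The ideal $J$ can be generated by at most $C_d^{\,n}$ elements. For all $m\ge1$,
the multiplicity of $\lambda$ in $\cR_{n,d}^{(m)}$ lies between $f^\lambda$ and
$C_d^{\,mn}f^\lambda$.
\end{cor}

\begin{proof}
Homogeneous alternating polynomials lifting a basis of $\cA_{n,d}$ generate all
alternating polynomials over $S$, so they generate $J$. Taking products of $m-1$
of them, we see that $\cR_{n,d}^{(m)}$ is a quotient of a direct sum of at most
$C_d^{\,(m-1)n}$ copies of $\cR_{n,d}$. For the lower bound, set $x_{ij}=0$ for
$j\ge2$. This maps $J$ onto the principal ideal generated by the Vandermonde
determinant, and so it maps $\cR_{n,d}^{(m)}$ onto $\cR_{n,1}$.
\end{proof}

The numbers of labelled and unlabelled intervals in the $m$-Tamari lattice are
$$
(m+1)^n(mn+1)^{n-2}\qquad\text{and}\qquad
\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1},
$$
see~\cite{BCP,BFP}. For each fixed $m$, Corollary~\ref{cor:higher} shows that
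they agree with the dimensions of $\cR_{n,3}^{(m)}$ and of its alternating
component, up to a factor $e^{O(n)}$.

\subsection{Anticommuting variables and other reflection groups}

Because $d$ is arbitrary in Theorem~\ref{thm:main}, several other coinvariant
spaces can be bounded in the same way.

\begin{cor}
The coinvariant space of $\Sn_n$ in $d$ sets of commuting variables and $j$ sets
of anticommuting variables has dimension at most $(2^jC_d)^n\,n!$.
\end{cor}

\begin{proof}
It is a quotient of the tensor product of $\cR_{n,d}$ with an exterior algebra
on $jn$ generators.
\end{proof}

\begin{cor}
For all $d,m\ge1$ there is a constant $C$ such that, for all $n$ and all $p$
dividing $m$, the coinvariant space of the reflection group $G(m,p,n)$ acting on
$d$ copies of $\CC^n$ has dimension at most $C^n\,n!$. In particular, this holds
for the Weyl groups of types $B_n$ and $D_n$.
\end{cor}

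\begin{proof}
Let $P'\subseteq P$ be the subring generated by the monomials $X_i^\alpha$ with
$|\alpha|=m$, and let $I'$ be its ideal generated by the $p_\alpha$ with
$|\alpha|$ divisible by $m$. These power sums are invariant under $G(m,p,n)$, so
it suffices to bound the dimension of $P/I'P$. The ring $P'/I'$ is a quotient of
$\cR_{n,d'}$, where $d'=\binom{m+d-1}{m}$. Moreover, $P$ is generated over $P'$
by the $\binom{m+d-1}{d}^n$ monomials having degree less than $m$ in each $X_i$.
Thus we can take $C=\binom{m+d-1}{d}\,C_{d'}$.
\end{proof}

\subsection{Weyl modules}

Let $V=\CC^k$ with $k\ge2$. Boris Feigin and Sergey Loktev~\cite{FeiginLoktev}
showed that the local Weyl module of highest weight $n\omega_1$ for the Lie
algebra $\mathfrak{sl}_k\otimes\CC[x_1,\dots,x_d]$, at the origin, is isomorphic
to $(V^{\otimes n}\otimes\cR_{n,d})^{\Sn_n}$.

\begin{cor}
The dimension of this Weyl module lies between $k^n$ and $(C_d\,k)^n$.
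\end{cor}

\begin{proof}
The space $(V^{\otimes n}\otimes\CC[\Sn_n])^{\Sn_n}$ has dimension $k^n$, so
this follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Two problems}

Theorem~\ref{thm:limits} places $\log a_d$ and $\log c_d$ between $(1-o(1))\,d$
and $(1+o(1))\,d\log d$, and we have not been able to close this gap. A
description of $\cA_{n,d}$ by $(d-1)$-chains in the Tamari lattice would imply
that $a_d\le4^{d-1}$.

\begin{problem}
Is there an absolute constant $C$ such that $a_d,c_d\le C^d$ for all $d$?
\end{problem}

By Theorem~\ref{thm:multiplicity}, such a bound cannot be obtained by passing
through $\mu_{n,d}$, as we do in Lemma~\ref{lem:regular}. For the multiplicity
itself, the lower bound in Theorem~\ref{thm:multiplicity} is the rate that one
would get if the $dn$ power sums of lowest degree generated a reduction of
$\fm S_\fm$.

\begin{problem}
Is it true that $\lim_{n\to\infty}\mu_{n,d}^{1/n}=d\cdot d!$ for all $d$?
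\end{problem}

\end{document}
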